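\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\begin{document}

\title{Infinitely Many Solutions of a Conformally Invariant Dirac Equation with Non-Local Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We consider the equation $D\psi=\lambda\psi+(G*|\psi|^2)\psi$ on a closed spin manifold of dimension $n\geq3$, where $G$ is the Green's function of the conformal fractional Laplacian of order $2s=n-2$. If the $s$-Yamabe constant is smaller than that of the sphere, we find solutions of arbitrarily large energy for every real $\lambda$. For $\lambda>0$ and $n\geq4$ we remove this condition and prove that solutions of bounded energy form a compact set. In particular, the conformal Einstein-Dirac system has infinitely many solutions on every closed spin four-manifold with positive Yamabe invariant. The main tool is a bound for the Morse index that has the semiclassical constant and is not affected by bubbling.}

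\section{Introduction and motivation}

Let $(M,g)$ be a closed connected spin manifold of dimension $n\geq3$, with Dirac operator $D$ and conformal Laplacian $L_g$. When $n=4$, the critical points of the Einstein-Dirac functional in the conformal class $[g]$ solve, after normalization,
\begin{equation}\label{ED}
L_gu=|\psi|^2,\qquad D\psi=u\psi,\qquad u>0.
\end{equation}
Eliminating $u$ gives a single non-local equation. Maalaoui, Martino and Mbarki \cite{MMM} extended it to all dimensions and added a linear term:
\begin{equation}\label{eq}
D\psi=\lambda\psi+(G*|\psi|^2)\psi,\qquad (G*f)(x):=\int_MG(x,y)f(y)\,dv_g(y).
\end{equation}
Here $G$ is the Green's function of the conformal fractional Laplacian $P=P^s_g$ of order $2s=n-2$. For even $n$ this is a GJMS operator, and for odd $n$ it is the normalized scattering operator of a Poincar\'e-Einstein filling \cite{GZ}. The energy is
$$J(\psi)=\frac12\int_M\big(\langle D\psi,\psi\rangle-\lambda|\psi|^2\big)-\frac14\int_M(G*|\psi|^2)|\psi|^2.$$
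As in \cite{MMM}, we assume that
\begin{center}
(H)\quad $P$ is positive definite and $G>0$.
\end{center}
For $n=4$, this says that the Yamabe invariant is positive. The $s$-Yamabe constant is
$$Y_s(M)=\inf_{v>0}I_s(v),\qquad I_s(v)=\|v\|_{L^n}^{-2}\int_MvPv,$$
and one always has $Y_s(M)\leq Y_s(S^n)=(n-2)!\,|S^n|^{\frac{n-2}{n}}$.

For positive Yamabe invariant, \cite{MMM} gives a ground state of \eqref{eq} when $\lambda>0$ and $\lambda\notin Spec(D)$, and also for $\lambda=0$ provided a spinorial Aubin-type inequality is strict. Maalaoui and Martino \cite{MM} later proved the strict inequality for $n\geq4$, off the conformal sphere, with $G$ replaced by a power of the Green's function of $L_g$. The two kernels agree when $n=4$, so \eqref{ED} has a solution. Each of these results gives one solution, found below the first bubbling level. Multiplicity is known for perturbations of the Einstein-Dirac system on spheres \cite{XXY}. For the local critical nonlinearity we refer to \cite{Is,BX}.

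Our main result gives infinitely many solutions and puts no restriction on $\lambda$.

\begin{theorem}\label{main}
Let $n\geq3$. Assume (H) and
\begin{equation}\label{aubin}
Y_s(M)<Y_s(S^n).
\end{equation}
Then for every $\lambda\in\R$, equation \eqref{eq} has smooth solutions $\psi_k$ with $J(\psi_k)\to\infty$. They can be chosen so that, with $u_k=G*|\psi_k|^2$, the functions $u_k/\|u_k\|_{L^n}$ converge in $H^s(M)$ to a minimizer of $I_s$.
\end{theorem}

\noindent
Condition \eqref{aubin} involves neither spinors nor $\lambda$, and it can be verified in low dimensions.

\begin{corollary}\label{low}
Assume (H). Equation \eqref{eq} has solutions of arbitrarily large energy for every $\lambda\in\R$ in each of the following cases:
\begin{itemize}
\item[i)] $3\leq n\leq6$, $(M,[g])$ has positive Yamabe invariant and is not conformal to the round sphere, and for odd $n$ the filling is exactly Einstein;
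\item[ii)] $(M,g)$ is the round sphere $S^n$, $n\geq3$, with its standard operator $P$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{four}
On every closed spin four-manifold with positive Yamabe invariant, \eqref{ED} has solutions of arbitrarily large energy.
\end{corollary}

\noindent
In the range of $\lambda$ considered in \cite{MMM}, and also at the positive eigenvalues, \eqref{aubin} is not needed if $n\geq4$.

\begin{theorem}\label{BN}
Let $n\geq4$ and $\lambda>0$, and assume (H). For every $E$, the solutions of \eqref{eq} with $J\leq E$ form a compact subset of $H^{\frac12}$. There are solutions of arbitrarily large energy, and there is a non-trivial solution of least energy.
\end{theorem}

\noindent
One would like (H) alone to give infinitely many solutions for all $n$ and $\lambda$. We do not prove this. What remains is the equality case $Y_s(M)=Y_s(S^n)$, with $\lambda\leq0$ or $n=3$. For $n\geq7$, excluding equality off the conformal sphere is a problem of positive mass type for $P$.

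The proof of Theorem \ref{main} does not use the Palais-Smale condition. The energy of a solution with potential $u$ is $\frac14\int uPu$, and we show that its relative Morse index is asymptotically at most $\gamma\int u^n$, where $\gamma$ is the Weyl constant. Morse theory produces approximate solutions whose index is so large, compared with their energy, that $u$ must almost minimize $I_s$. By \eqref{aubin}, their weak limit is then a large solution. The pairing of Morse indices with eigenvalue counts goes back to Bahri and Lions \cite{BL}, and semiclassical limits of self-attracting systems appear in Lieb and Yau \cite{LY}. The proof of Theorem \ref{BN} adapts the annulus argument of Devillanova and Solimini \cite{DS}.

\section{Preliminaries}

All vector spaces, dimensions and multiplicities are real, and $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. We write $\|\cdot\|_p$ for the $L^p$ norm and $d=d(x,y)$ for the distance. In Sections 2--4 we use only that $D$ is a symmetric first order operator on a Hermitian bundle, with symbol given by a Clifford multiplication.

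The operator $P$ is classical pseudo-differential, and $P-(1-\Delta_g)^s$ has order $n-4$. For odd $n$ this follows from the symbol calculus of \cite{GZ,JS}, because the filling has the form $x^{-2}(dx^2+g+O(x^2))$. Hence, near the diagonal,
\begin{equation}\label{green}
G=c_nd^{-2}+O(|\log d|),\qquad \nabla(G-c_nd^{-2})=O(d^{-1}),
\end{equation}
with $c_n>0$. By (H), $G$ is comparable to $d^{-2}$ on $M\times M$, and $|\nabla G|\leq Cd^{-3}$.

If $\tilde g=v^2g$ and $\tilde\psi=v^{-\frac{n-1}2}\psi$, then the potential $u=G*|\psi|^2$ becomes $u/v$. The quantities $\|u\|_n$ and $\int uPu$ are unchanged, and $\lambda$ becomes $\lambda/v$. We therefore allow $\lambda$ to be a smooth function in Sections 2--4.

Fix $c\in\R$ such that $\D:=D+c$ is invertible and $b:=\lambda+c\geq1$, and put $\|\psi\|=\||\D|^{1/2}\psi\|_2$. The kernel of $\D^{-1}$ is $O(d^{1-n})$. Weak solutions of \eqref{eq} are smooth by \cite[Theorem 3.1]{MMM}, whose proof applies with $\D$ as the invertible operator. If $(\varphi_j)$ is an orthonormal eigenbasis of $\D$ with eigenvalues $\lambda_j$, the local Weyl law (see \cite{Iv}) states that
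\begin{equation}\label{weyl}
\sum_{0<\pm\lambda_j\leq t}|\varphi_j(x)|^2=(\gamma+o(1))t^n\quad\text{as }t\to\infty,
\end{equation}
uniformly in $x$, where $\gamma>0$ depends only on $n$ and the rank. In particular, the number $k(t)$ of eigenvalues in $(0,t]$ is $(\gamma+o(1))Vol(M)t^n$.

Since $G>0$, replacing $v$ by $G*|v|^{n-1}$ does not increase $I_s$, by the Cauchy-Schwarz and H\"older inequalities. So $Y_s(M)$ is also the infimum over $H^s\setminus\{0\}$, and over smooth positive functions. The next lemma is standard.

\begin{lemma}\label{scalar}
Under \eqref{aubin}, every sequence with $\|v_i\|_n=1$ and $I_s(v_i)\to Y_s(M)$ has a subsequence converging in $H^s$.
\end{lemma}

\begin{proof}
We may assume $v_i\rightharpoonup v$ and $\|z_i\|_n\to t$, where $z_i=v_i-v$. Given $\delta>0$, take a partition $\sum\chi_j^2=1$ subordinate to small normal charts. Lower order terms are compact, so G\aa rding's inequality and the sharp Sobolev inequality on $\R^n$ \cite{Li} give
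$$\int z_iPz_i\geq(Y_s(S^n)-\delta)\sum_j\|\chi_jz_i\|_n^2+o(1)\geq(Y_s(S^n)-\delta)t^2+o(1).$$
Hence $Y_s(M)\geq Y_s(M)\|v\|_n^2+Y_s(S^n)t^2$. By the Brezis-Lieb lemma $\|v\|_n^n+t^n=1$, so \eqref{aubin} forces $t=0$. Then $\int vPv\geq Y_s(M)$, and the convergence is strong.
\end{proof}

For $0\leq\tau\leq1$ let $G_\tau=G/(1+\tau G)$, which is comparable to $(d^2+\tau)^{-1}$ uniformly in $\tau$. The case $\tau>0$ is needed only in Section 6, and we omit the index when $\tau=0$. We set
$$u=G_\tau*|\psi|^2,\qquad K_\tau(\psi)=\int u|\psi|^2,\qquad q(\psi)=\int\big(\langle\D\psi,\psi\rangle-b|\psi|^2\big),$$
and $J_\tau=\frac12q-\frac14K_\tau$. Then $J_\tau''(\psi)[h,h]=\int\langle\D h,h\rangle-A_\psi(h)$, where
\begin{equation}\label{hess}
A_\psi(h)=\int(b+u)|h|^2+2\int\big(G_\tau*\langle\psi,h\rangle\big)\langle\psi,h\rangle\leq\int(b+3u)|h|^2.
\end{equation}

We now decompose the kernel by scales. Let $r_j=2^{-j}\mathrm{diam}(M)$ for $j\geq0$; if $\tau>0$, stop at the first $j$ with $r_j\leq\sqrt\tau$. Let $\B_j$ consist of the balls $B$ of radius $4r_j$ centered at a maximal $r_j$-separated set, and write $r_B=r_j$. These balls have bounded overlap. Let $\B$ be the disjoint union of the $\B_j$.

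Choose a partition of unity $(\beta_B)_{B\in\B_j}$ supported in the concentric balls of radius $2r_j$, with $|\nabla\beta_B|\leq C/r_j$. Choose also a smooth dyadic partition of unity $(\zeta_j)$ on $(0,r_0]$, with $\zeta_j$ supported in $[r_j/2,2r_j]$; the last one, if any, is supported in $[0,2r_j]$. Then
$$G_\tau=\sum_{B\in\B}G_B,\qquad G_B(x,y)=\tfrac12G_\tau(x,y)\zeta_j(d)\big(\beta_B(x)+\beta_B(y)\big).$$
Each $G_B$ vanishes outside $B\times B$, and $0\leq G_B\leq Cr_B^{-2}$, $\mathrm{Lip}\,G_B\leq Cr_B^{-3}$. For a spinor $\psi$ and a family $\mathcal S\subset\B$, put
$$m_B=\frac1{r_B}\int_B|\psi|^2,\qquad u_B=G_B*|\psi|^2,\qquad w_{\mathcal S}=\sum_{B\in\mathcal S}\frac{m_B}{r_B}1_B.$$
Thus $u=\sum u_B$, with $0\leq u_B\leq Cm_Br_B^{-1}1_B$ and $\mathrm{Lip}\,u_B\leq Cm_Br_B^{-2}$. The following is a form of Wolff's inequality \cite{HW}.

\begin{lemma}\label{wolff}
With constants independent of $\tau$, we have $w_\B\leq Cu$, $\sum m_B^2\leq CK_\tau(\psi)$, and
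$$\|w_{\mathcal S}\|_n^n\leq C\Big(\sup_{B\in\mathcal S}m_B\Big)^{n-2}K_\tau(\psi).$$
In particular, $\|u\|_n^2\leq CK_\tau(\psi)$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\sum_Br_B^{-2}1_B(x)1_B(y)\leq CG_\tau(x,y)$. Let $\bar m=\sup_{\mathcal S}m_B$, $f_j=w_{\mathcal S\cap\B_j}$ and $a_j^2=\sum_{\B_j}m_B^2$. Then $f_j\leq C\bar m/r_j$ and $\|f_j\|_2^2\leq Cr_j^{n-2}a_j^2$. Hence
$$\int w_{\mathcal S}^n\leq C\sum_{j\leq l}\int f_jf_l\Big(\sum_{i\leq j}f_i\Big)^{n-2}\leq C\bar m^{n-2}\sum_{j\leq l}\Big(\frac{r_l}{r_j}\Big)^{\frac{n-2}2}a_ja_l\leq C\bar m^{n-2}\sum_ja_j^2.\qedhere$$
\end{proof}

\section{A semiclassical bound for the Morse index}

In this section $\tau=0$. For a compact self-adjoint operator $S$ and $t>0$, let $N(t,S)$ be the number of its eigenvalues in $[t,\infty)$. Recall that $N(t+t',S+S')\leq N(t,S)+N(t',S')$. For $0\leq W\in L^n$ we put
$$T_W=W^{\frac12}\D^{-1}W^{\frac12}.$$
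We begin with a version of Cwikel's splitting \cite{Cw}.

\begin{lemma}\label{cwikel}
Let $0\leq W\in L^n$, and let $S$ have a kernel with $|S(x,y)|\leq W(x)^{\frac12}d^{1-n}W(y)^{\frac12}$. For every $\delta>0$ we can write $S=S'+S''$, with operator and Hilbert-Schmidt norms
$$\|S'\|\leq\delta,\qquad\|S''\|_{HS}^2\leq C\delta^{2-n}\int W^n.$$
If $S$ is self-adjoint, then $N(\delta,S)\leq C\delta^{-n}\int W^n$.
\end{lemma}

\begin{proof}
Let $S'$ be the part of the kernel where $d\max\{W(x),W(y)\}\leq\kappa$. We have
$$W(x)\int_{d\leq\kappa/W(x)}d^{1-n}\,dv(y)\leq C\kappa,$$
so the Cauchy-Schwarz inequality gives $\|S'\|\leq C\kappa$. By symmetry in $x$ and $y$,
$$\|S''\|_{HS}^2\leq C\int W(x)^2\int_{d>\kappa/W(x)}d^{2-2n}\,dv(y)\,dv(x)\leq C\kappa^{2-n}\int W^n.$$
Take $\kappa=\delta/C$. The splitting preserves self-adjointness, and then $N(2\delta,S)\leq\delta^{-2}\|S''\|_{HS}^2$.
\end{proof}

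Next we obtain the Weyl constant for potentials made of boundedly many bumps, whatever their scales and positions.

\begin{proposition}\label{bumps}
Given $N_0,C_0,\eps>0$, there is $\Lambda_0$ with the following property. Let $\Lambda\geq\Lambda_0$ and $V=\sum_{B\in\F}V_B$, where $\F\subset\B$, $\#\F\leq N_0$, and
$$0\leq V_B\leq C_0\Lambda r_B^{-1}1_B,\qquad\mathrm{Lip}\,V_B\leq C_0\Lambda r_B^{-2}.$$
Then $N(1,T_V)\leq\gamma\int V^n+\eps\Lambda^n$.
\end{proposition}

\begin{proof}
Constants may depend on $N_0$ and $C_0$. We will choose a small $\delta$, then a small $\kappa$, then $\Lambda_0$. Put $\eta=\delta^2$ and $k=N(1,T_V)$. Both $\int V^n$ and, by Lemma \ref{cwikel}, $k$ are at most $C\Lambda^n$.

Let $f_1,\dots,f_k$ be orthonormal eigenfunctions of $T_V$ with eigenvalues $1/\nu_i\geq1$. Then $\phi_i=\nu_i\D^{-1}V^{1/2}f_i\in H^1$ satisfies
$$\D\phi_i=\nu_iV\phi_i,\qquad V^{\frac12}\phi_i=f_i,\qquad0<\nu_i\leq1.$$

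\emph{Step 1: the set where $V$ varies slowly.} For $B\in\F$ let
$$\Omega_B=\Big\{x\in B:\ V(x)\geq\frac{\kappa\Lambda}{r_B},\ \ d(x,B')\geq\kappa r_B\text{ for all }B'\in\F\text{ with }r_{B'}<\kappa r_B\Big\},$$
and let $\Omega=\bigcup\Omega_B$. If $x\in\Omega_B$, then $V$ has Lipschitz constant at most $C\Lambda(\kappa r_B)^{-2}$ on the ball of radius $\kappa r_B$ about $x$. Therefore, for $\Lambda\geq C\eta^{-2}\kappa^{-4}$,
\begin{equation}\label{slow}
|V(y)-V(x)|\leq\eta V(x)\quad\text{whenever }x\in\Omega\text{ and }d(x,y)\leq\frac1{\eta V(x)}.
\end{equation}
Suppose now that $x\notin\Omega$ and $V(x)>0$, and let $B\in\F$ be a ball of smallest radius containing $x$. Then $V(x)\leq C\Lambda/r_B$. Moreover, either $V(x)<\kappa\Lambda/r_B$, or $x$ lies within $5\kappa r_B$ of the center of a ball of $\F$. Integrating, we get
\begin{equation}\label{bad}
\|V1_{\Omega^c}\|_n\leq C\kappa\Lambda.
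\end{equation}

\emph{Step 2: the mass outside $\Omega$.} Up to a constant factor, Lemma \ref{cwikel} applies to $1_{\Omega^c}T_V$ with $W=\kappa^{1/2}V+\kappa^{-1/2}V1_{\Omega^c}$. By \eqref{bad}, $\int W^n\leq C\kappa^{n/2}\Lambda^n$. Since $|f_i|\leq|T_Vf_i|$ pointwise,
\begin{equation}\label{out}
\sum_i\int_{\Omega^c}|f_i|^2\leq2\delta^2k+C\delta^{2-n}\kappa^{\frac n2}\Lambda^n.
\end{equation}

\emph{Step 3: the mass inside $\Omega$.} We localize according to the size of $V$. Let $t_j=(1+\eta)^j$, and for each non-empty set $\Omega_j=\Omega\cap\{t_j\leq V<t_{j+1}\}$ put
$$\tilde\chi_j=\big(1-2\eta t_j\,d(\cdot,\Omega_j)\big)_+,\qquad\chi_j=\frac{\tilde\chi_j}{\max\{1,(\sum_l\tilde\chi_l^2)^{1/2}\}},\qquad U_j=\{\tilde\chi_j>0\}.$$
By \eqref{slow}, $|V-t_j|\leq3\eta t_j$ on $U_j$, so the overlap of the $U_j$ is bounded by an absolute constant. Hence $|\nabla\chi_j|\leq C\eta t_j1_{U_j}$. Also $\sum\chi_j^2\leq1$, with equality on $\Omega$. We have
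$$(\D-\nu_it_j)(\chi_j\phi_i)=\nabla\chi_j\cdot\phi_i+\nu_i(V-t_j)\chi_j\phi_i,$$
and the $L^2$ norm of the right side is at most $C\eta t_j\|\phi_i\|_{L^2(U_j)}$. Let $\Pi_j$ be the spectral projector of $\D$ on $[-\delta t_j,(1+\delta)t_j]$. The spectral theorem gives $\|(1-\Pi_j)\chi_j\phi_i\|_2\leq C\delta\|\phi_i\|_{L^2(U_j)}$. Consequently
$$\int_\Omega|f_i|^2\leq(1+3\eta)\sum_jt_j\|\chi_j\phi_i\|_2^2\leq(1+3\eta)\sum_jt_j\|\Pi_j\chi_jV^{-\frac12}f_i\|_2^2+C\delta^2.$$
All the $t_j$ involved exceed $\kappa\Lambda/(2r_0)$. So for large $\Lambda$, Bessel's inequality and \eqref{weyl} give
$$\sum_i\|\Pi_j\chi_jV^{-\frac12}f_i\|_2^2\leq\|\Pi_j\chi_jV^{-\frac12}\|_{HS}^2\leq\gamma(1+C\delta)\,t_j^n\int\frac{\chi_j^2}V.$$
Summing over $j$ and adding \eqref{out}, we obtain
$$k\leq\gamma\int V^n+C\delta\Lambda^n+C\delta^{2-n}\kappa^{\frac n2}\Lambda^n,$$
which proves the claim.
\end{proof}

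We can now treat the full Hessian, including its non-local part. No equation is assumed for $\psi$.

\begin{proposition}\label{index}
For every $\eps\in(0,\frac14)$ there are $\Lambda_0$ and $N_\eps$ such that the following holds. If $\Lambda\geq\Lambda_0$ and $K(\psi)\leq\Lambda^2$, there is a function $W$ with $1\leq W\leq C(1+u)$ such that
\begin{itemize}
\item[i)] $A_\psi(h)\leq\int W|h|^2$ on a subspace of $H^{\frac12}$ of codimension at most $N_\eps$;
\item[ii)] $N(1-\eps,T_W)\leq\gamma\int u^n+C\eps\Lambda^n$.
\end{itemize}
The constant $C$ does not depend on $\eps$, $\Lambda$ or $\psi$.
\end{proposition}

\begin{proof}
For a small $\theta>0$, let $\F=\{B:m_B>\theta\Lambda\}$ and $V=\sum_{B\in\F}u_B\leq u$. By Lemma \ref{wolff}, $m_B\leq C\Lambda$ for all $B$, and
$$\#\F\leq C\theta^{-2},\qquad\|w_\F\|_n\leq C\Lambda,\qquad\|w_{\B\setminus\F}\|_n\leq C\theta^{\frac13}\Lambda.$$
Put $\sigma=\langle\psi,h\rangle$. For every $B$,
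$$\Big|\int(G_B*\sigma)\sigma\Big|\leq Cr_B^{-2}\Big(\int_B|\sigma|\Big)^2\leq C\frac{m_B}{r_B}\int_B|h|^2.$$
Divide each $B\in\F$ into at most $C\theta^{-n}$ sets of diameter at most $\theta r_B$, and require $\sigma$ to have integral zero on each of them. This imposes at most $C\theta^{-n-2}$ linear conditions on $h$. Under these conditions we may subtract a constant from $G_B$ on each product of two such sets. The Lipschitz bound for $G_B$ then improves the last estimate by a factor $\theta$. So i) holds with
$$W=V+w,\qquad w=b+C\big(w_{\B\setminus\F}+\theta w_\F\big).$$
We have $1\leq W\leq C(1+u)$, and $\|w\|_n\leq C\theta^{1/3}\Lambda$ for large $\Lambda$.

Let $\tilde W=\theta^{1/6}V+\theta^{-1/6}w$. Since $0\leq\sqrt W-\sqrt V\leq\sqrt w$, the kernel of $T_W-T_V$ is bounded by $C\tilde W(x)^{1/2}d^{1-n}\tilde W(y)^{1/2}$. Lemma \ref{cwikel} gives
$$N(1-\eps,T_W)\leq N(1-2\eps,T_V)+C\eps^{-n}\theta^{\frac n6}\Lambda^n.$$
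Fix $\theta$ so that the last term is at most $\eps\Lambda^n$. Now apply Proposition \ref{bumps} to $V/(1-2\eps)$, and use $\int V^n\leq\int u^n\leq C\Lambda^n$.
\end{proof}

\section{High energy solutions}

Let $E_{l,m}$ be the span of the eigenspinors of $\D$ with eigenvalues in $[-l,m]$, and let $d_l$ be the dimension of its negative part. Let $\omega>0$ satisfy
$$K_\tau(\psi)\geq\omega\|\psi\|_2^4\quad\text{for all }\psi.$$
One can always take $\omega=\min G_1$. For $\tau=0$ one can also take $\omega=(\int P1)^{-1}$, by the Cauchy-Schwarz inequality for the form $\int vPv$ applied to $1$ and $u$.

Suppose that $\psi$ is a critical point of $J_\tau$ on $E_{l,m}$ or on $H^{1/2}$. Testing with $\mathrm{sgn}(\D)\psi$ and using Lemma \ref{wolff}, we find
\begin{equation}\label{apriori}
\|\psi\|^2\leq C\|\psi\|_2^2+CK_\tau(\psi)^{\frac12}\|u\|_n^{\frac12}\|\psi\|\leq CK_\tau(\psi)^{\frac12}+CK_\tau(\psi)^{\frac34}\|\psi\|.
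\end{equation}

\begin{lemma}\label{morse}
Let $k(\Lambda)>k(\max b)$ and $m\geq\Lambda$. Then $J_\tau|_{E_{l,m}}$ has a critical point $\psi$ with $K_\tau(\psi)\leq\Lambda^2/\omega$, such that $J_\tau''(\psi)\leq0$ on a subspace of $E_{l,m}$ of dimension $d_l+k(\Lambda)$.
\end{lemma}

\begin{proof}
The function $f=q/\sqrt{K_\tau}$ is smooth on the real projective space $\PP(E_{l,m})$. Put $j=d_l+k(\Lambda)-1$. On the $j$-dimensional projective subspace $\PP(E_{l,\Lambda})$ we have $f\leq\Lambda/\sqrt\omega$.

Let $E'$ be the span of the eigenspinors with eigenvalues in $(\max b,m]$. Then $f>2\alpha$ on $\PP(E')$ for some small $\alpha>0$. The complement of $\PP(E')$ deformation retracts onto $\PP(E_{l,\max b})$, which has dimension less than $j$.

Approximate $f$ in $C^2$ by Morse functions $f_i$. Let $X_0\subset X_1$ be sublevel sets of $f_i$ at regular values $\alpha+o(1)$ and $\Lambda/\sqrt\omega+o(1)$, with $\PP(E_{l,\Lambda})\subset X_1$. With $\mathbb Z_2$ coefficients, $H_j(X_1)$ has non-zero image in $H_j(\PP(E_{l,m}))$, whereas $H_j(X_0)$ has zero image. So $H_j(X_1,X_0)\neq0$, and $f_i$ has a critical point of index $j$ between the two levels. In the limit we obtain a critical point $[\psi]$ of $f$, with $\alpha\leq f\leq\Lambda/\sqrt\omega$, whose Hessian is non-positive on a $j$-dimensional subspace.

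Scale $\psi$ so that $f(\psi)=\sqrt{K_\tau(\psi)}$. The identity
$$J_\tau=\tfrac14f^2-\tfrac14\big(f-\sqrt{K_\tau}\big)^2$$
shows that $\psi$ is critical for $J_\tau$ on $E_{l,m}$, and that $J_\tau''(\psi)\leq\frac12f(\psi)f''(\psi)$. Since $f$ is homogeneous of degree zero, $\psi$ lies in the kernel of $f''(\psi)$. This provides the last dimension.
\end{proof}

\begin{lemma}\label{BS}
Let $1\leq W\in L^n$, and suppose that $\int\langle\D h,h\rangle\leq\int W|h|^2$ on a subspace of $E_{l,m}$ of dimension $d_l+k$. If, for some $R>0$,
$$R/l+C\|(W-R)_+\|_n\leq\eps<1,$$
where $C$ is a Sobolev constant, then $N(1-\eps,T_W)\geq k$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projector on $E_{l,m}$. The problem $\D h=\nu\Pi(Wh)$ on $E_{l,m}$ has exactly $d_l$ negative eigenvalues, no zero eigenvalue, and at least $d_l+k$ eigenvalues $\nu\leq1$. So $k$ of them lie in $(0,1]$. The corresponding spinors $W^{1/2}h$ show that $N(1,W^{1/2}\Pi\D^{-1}W^{1/2})\geq k$.

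Let $\Pi^-$ be the spectral projector on $(-\infty,-l)$. Then $\Pi\D^{-1}\leq\D^{-1}+\Pi^-|\D|^{-1}$. On the range of $\Pi^-$, the Sobolev inequality gives $\int W|h|^2\leq\eps\|h\|^2$. Therefore $\|W^{1/2}\Pi^-|\D|^{-1}W^{1/2}\|\leq\eps$, and the claim follows.
\end{proof}

\begin{proposition}\label{approx}
Let $\tau=0$ and $\eps>0$. For every large $\Lambda$ there is a sequence $\psi_m$, converging weakly in $H^{\frac12}$ to a solution of \eqref{eq}, whose potentials satisfy
$$\int u_mPu_m\leq\Lambda^2\int P1,\qquad\int u_m^n\geq(1-\eps)Vol(M)\Lambda^n.$$
\end{proposition}

\begin{proof}
Take $\omega=(\int P1)^{-1}$, fix $m\geq\Lambda$, and let $\psi^l\in E_{l,m}$ be given by Lemma \ref{morse}. Since $K(\psi)=\int uPu$, the first inequality holds for $\psi^l$. By \eqref{apriori}, along a subsequence $\psi^l\rightharpoonup\bar\psi$ as $l\to\infty$.

This convergence is strong. The positive parts converge because they lie in a fixed finite dimensional space. The projections of $\bar\psi$ on $E_{l,m}$ converge strongly to $\bar\psi$, so
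$$\big(J'(\psi^l)-J'(\bar\psi)\big)[\psi^l-\bar\psi]\to0.$$
By (H) and \eqref{hess}, $\frac12\int b|\psi|^2+\frac14K(\psi)$ is convex. Hence $\int\langle\D(\psi^l-\bar\psi),\psi^l-\bar\psi\rangle\geq o(1)$, and the negative parts converge too.

The potentials $u^l$ therefore converge in $L^n$. Apply Proposition \ref{index} to $\psi^l$, with a small $\eps'$ and with $\Lambda/\sqrt\omega$ in place of $\Lambda$. The resulting functions satisfy $W^l\leq C(1+u^l)$, so $\sup_l\|(W^l-R)_+\|_n\to0$ as $R\to\infty$. For large $l$, Lemma \ref{BS} then gives
$$k(\Lambda)-N_{\eps'}\leq N(1-\eps',T_{W^l})\leq\gamma\int(u^l)^n+C\eps'\Lambda^n.$$
By \eqref{weyl}, this yields the second inequality if $\eps'$ is small and $\Lambda$ is large, both independently of $m$. Let $\psi_m=\psi^l$ for one such $l\geq m$.

By \eqref{apriori}, along a subsequence $\psi_m\rightharpoonup\psi$ in $H^{1/2}$ and $\psi_m\to\psi$ in $L^2$. Hence $u_m\rightharpoonup G*|\psi|^2$ in $H^s$ and in $L^n$. We can now pass to the limit in the equation tested against any eigenspinor, so $\psi$ solves \eqref{eq}.
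\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
For each $k$, choose a smooth $v_k>0$ with $I_s(v_k)\leq Y_s(M)+1/k$. Apply Proposition \ref{approx} in the metric $v_k^2g$, with the coefficient $\lambda/v_k$, and transform back to $g$. Taking $\eps$ small and $\Lambda$ large, we obtain a solution $\psi_k$ of \eqref{eq} and functions $u_{k,m}$ such that
$$u_{k,m}\rightharpoonup u_k=G*|\psi_k|^2\ \text{ in }H^s,\qquad I_s(u_{k,m})\leq Y_s(M)+\frac2k,\qquad\|u_{k,m}\|_n\to t_k\geq k,$$
as $m\to\infty$ along a subsequence.

Let $\mathcal M$ be the set of minimizers of $I_s$ with $\|v\|_n=1$. By Lemma \ref{scalar}, $\mathcal M$ is non-empty and compact in $H^s$, and
$$\delta_k:=\sup_m\mathrm{dist}_{H^s}\big(u_{k,m}/\|u_{k,m}\|_n,\mathcal M\big)\to0.$$
The distance to a compact set is weakly lower semicontinuous, so $\mathrm{dist}_{H^s}(u_k/t_k,\mathcal M)\leq\delta_k$. Thus a subsequence of $u_k/t_k$ converges to a point of $\mathcal M$. In particular $\|u_k\|_n/t_k\to1$, and $J(\psi_k)=\frac14\int u_kPu_k\to\infty$.
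\end{proof}

\section{Low dimensions and the sphere}

\begin{proof}[Proof (of Corollary \ref{low})]
i) We verify \eqref{aubin}. If $n=3$, the filling compactifies to a four-manifold with umbilic boundary, and $Y_{1/2}(M)$ is its Escobar constant \cite{GQ}. Escobar \cite{Es} proved that, for such a manifold, this constant is smaller than that of the ball unless the manifold is conformal to the ball. The latter is excluded by our assumption on $M$.

Let $n\in\{4,5,6\}$. By the solution of the Yamabe problem \cite{LP}, some $h\in[g]$ has scalar curvature $n(n-1)$ and $Vol(h)<|S^n|$. It suffices to show that $P_h1\leq(n-2)!$. For $n=4$ we have $P_h1=2$. For $n=6$, the Schouten tensor $A$ of $h$ has constant trace $3$, and the Paneitz operator satisfies $P_h1=27-2|A|^2\leq24$.

For $n=5$, comparisons of this kind are studied in \cite{Zh}; we give a direct argument. Let $(X^6,g_+)$ be the filling, and let $x$ be the geodesic defining function of $h$. By Lee \cite{Le}, there is $F>0$ with $\Delta_+F=6F$ and $F=x^{-1}+\frac x4+O(x^3)$, and this expansion can be differentiated. The Bochner formula gives
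$$\Delta_+\big(|\nabla F|^2-F^2\big)=2|\nabla^2F-Fg_+|^2\geq0.$$
The boundary value of $|\nabla F|^2-F^2$ is $-1$, so $|\nabla F|^2\leq F^2-1$. The function $\Phi(t)=(1+t)^{-1}+(1+t)^{-2}$ is convex and solves $(t^2-1)\Phi''+6t\Phi'+4\Phi=0$. Hence
$$(\Delta_++4)\Phi(F)\leq0,\qquad\Phi(F)=x-\tfrac54x^3+2x^4+O(x^5).$$
By the definition of $P_h$, the scattering solution with boundary datum $1$ satisfies
$$(\Delta_++4)U=0,\qquad U=x-\tfrac54x^3+\tfrac13(P_h1)x^4+O(x^5).$$
The maximum principle for $U/\Phi(F)$ gives $U\leq\Phi(F)$, and therefore $P_h1\leq6$.

ii) Trivialize the spinor bundle of $S^n\subset\R^{n+1}$ by $-\frac12$-Killing spinors \cite{Ba}. Then $D-\frac n2$ is a combination, with constant matrix coefficients, of the rotation fields $x_i\partial_j-x_j\partial_i$. So $D$ commutes with $\psi(x)\mapsto\psi(-x)$, and descends to an operator of Dirac type on a trivial bundle over $\R\PP^n$.

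The operator $P$ descends as well, with Green's function $G(x,y)+G(x,-y)>0$. On the quotient, $I_s(1)=2^{-\frac{n-2}n}Y_s(S^n)<Y_s(S^n)$. Sections 2--4 therefore apply on $\R\PP^n$, and the solutions lift to solutions of \eqref{eq} on $S^n$.
\end{proof}

\noindent
Corollary \ref{four} is the case $n=4$, $\lambda=0$. If $M$ is conformal to the sphere, we use ii) and conformal invariance.

\section{Compactness and the Brezis-Nirenberg problem}

In this section $n\geq4$ and $\lambda>0$ is a constant. For $\tau>0$ the kernel $G_\tau$ is $C^1$, so critical points of $J_\tau$ lie in $W^{2,p}$ for all finite $p$.

\begin{proposition}\label{compact}
Let $0\leq\tau_i\to0$, and let $\psi_i$ be critical points of $J_{\tau_i}$ with $K_{\tau_i}(\psi_i)$ bounded. Then a subsequence converges uniformly and in $H^{\frac12}$ to a solution $\psi$ of \eqref{eq}, and $K_{\tau_i}(\psi_i)\to K(\psi)$.
\end{proposition}

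\begin{proof}
We drop the index $i$. By Lemma \ref{wolff}, \eqref{apriori} and the equation, the norms $\|u\|_n$, $\|\psi\|_{\frac{2n}{n-1}}$ and $\|\nabla\psi\|_{\frac{2n}{n+1}}$ are bounded.

\emph{Step 1: splitting the solution.} Fix a small $\theta>0$, and let $\F=\{B:m_B>\theta\}$ and $w=\sum_{B\notin\F}u_B$. By Lemma \ref{wolff}, $\#\F\leq N_0$ for some $N_0$, and $\|w\|_n\leq C\theta^{1/3}$. Choose $\theta$ so small that $\L=\D-w:W^{1,p}\to L^p$ has a uniformly bounded inverse for all $p\in[\frac{16}{15},\frac{4n}5]$.

Along a subsequence, $\#\F$ is constant and each radius in $\F$ is either constant or tends to zero. Let $V$ be the sum of the $u_B$ over the shrinking balls. Then $\L\psi=b_0\psi+V\psi$, with $b_0$ uniformly bounded. Iterating this identity,
$$\psi=\psi'+\psi'',\qquad\psi'=(\L^{-1}b_0)^n\psi,\qquad\psi''=\sum_{j=0}^{n-1}(\L^{-1}b_0)^j\L^{-1}(V\psi).$$
The Sobolev embeddings give $\|\psi'\|_{4n}\leq C$.

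If there are no shrinking balls, then $\psi=\psi'$. In that case $u$ is bounded in $L^\infty$ and $\psi$ is bounded in $W^{1,4n}$, and the proposition follows. So assume that there are shrinking balls. Let $\eps\to0$ be the largest $r_B$ among them, let $z$ be the center of that ball, and put $\varrho=d(z,\cdot)$. Then
\begin{equation}\label{mass}
\int_{\varrho<4\eps}|\psi|^2\geq\theta\eps.
\end{equation}
The support of $V$ has volume at most $C\eps^n$, and $V\psi$ is bounded in $L^{\frac{2n}{n+1}}$. H\"older's inequality gives $\|V\psi\|_{\frac{4n}{2n+7}}\leq C\eps^{5/4}$. Since $\frac{4n}{2n+7}\geq\frac{16}{15}$, it follows that
$$\|\psi''\|_{\frac{4n}{2n+3}}\leq C\eps^{\frac54}.$$

\emph{Step 2: an annulus without bubbles.} Fix $R\geq2$ such that $d\,|\nabla_x\log G|\leq R-1$ on $M\times M$. Consider the annuli
$$A=\{r/4<\varrho<4Rr\},\qquad r=(100R)^j\eps^{\frac59},\qquad j=0,\dots,N_0.$$
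Each shrinking ball meets at most one of them, so $V=0$ on one of them, which we fix. Let $A_0=\{r\leq\varrho\leq Rr\}$.

If $\chi$ is a cut-off function supported in $A$ with $|\nabla\chi|\leq C/r$, then $\L(\chi\psi)=\nabla\chi\cdot\psi+b_0\chi\psi$. Invert $\L$ twice, with two nested cut-off functions, first for $p=\frac{2n}{n+3}$ and then for $p=\frac{2n}{n+1}$. Using H\"older's inequality for $\psi'$ and $\psi''$, we obtain
\begin{align*}
\|\psi\|_{L^{\frac{2n}{n-1}}(A_0)}+\|\nabla\psi\|_{L^{\frac{2n}{n+1}}(A_0)}&\leq Cr^{-2}\|\psi\|_{L^{\frac{2n}{n+3}}(A)}\\
&\leq Cr^{\frac{n-1}2-\frac14}+C(\eps/r)^{\frac54}\leq C\eps^{\frac59}.
\end{align*}
Consequently
\begin{equation}\label{neck}
\int_{A_0}\big(|\psi||\nabla\psi|+u|\psi|^2\big)\leq C\eps^{\frac{10}9}.
\end{equation}

\emph{Step 3: the Pohozaev identity.} Let $X$ be a smooth vector field and $(e_j)$ a local orthonormal frame. The commutator $[D,\nabla_X]\psi$ equals $\sum_je_j\cdot\nabla_{\nabla_{e_j}X}\psi$ plus a multiple of $Ric(X)\cdot\psi$, and the last term is orthogonal to $\psi$. Pairing with $\psi$ and using $D\psi=(\lambda+u)\psi$, we get
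$$\int\sum_j\langle e_j\cdot\nabla_{\nabla_{e_j}X}\psi,\psi\rangle+\int X(u)|\psi|^2=0.$$
Take $X=\phi\,\varrho\nabla\varrho$, where $\phi$ is a radial cut-off function with $0\leq\phi\leq1$ and $|\nabla\phi|\leq C/r$, equal to $1$ for $\varrho\leq r$ and to $0$ for $\varrho\geq Rr$. Then $\nabla X=\phi\,\mathrm{Id}+O(r^2)+O(1_{A_0})$. By \eqref{neck} and the symmetry of $G_\tau$,
\begin{equation}\label{poho}
\lambda\int\phi|\psi|^2+\frac12\iint H(x,y)|\psi(x)|^2|\psi(y)|^2=O(\eps^{\frac{10}9}),
\end{equation}
where
$$H=G_\tau\Big(\phi(x)+\phi(y)+\frac{(X_x+X_y)\log G}{1+\tau G}\Big).$$
Put $Z=\phi(x)+\phi(y)+(X_x+X_y)\log G$. Since $\phi\geq0$, we have $H\geq G_\tau\min\{Z,0\}$.

Near the diagonal, \eqref{green} gives $|\nabla\log(d^2G)|\leq Cd|\log d|$. Also, $(X_x+X_y)\log d$ is the average of $\langle\nabla_eX,e\rangle$ along the minimizing geodesic, where $e$ is its unit tangent. Hence $|Z|\leq C$ everywhere, and $|Z|\leq Cr^2|\log r|$ when both points lie in $\{\varrho\leq r\}$. If $\varrho(x)\leq r$ and $\varrho(y)\geq Rr$, then $Z\geq1-r|\nabla_x\log G|\geq0$ by the choice of $R$. If both points lie in $\{\varrho\geq Rr\}$, then $Z=0$. In the remaining cases, up to symmetry, one of the points lies in $A_0$. Thus the double integral in \eqref{poho} is at least
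$$-Cr^2|\log r|\,K_\tau(\psi)-C\int_{A_0}u|\psi|^2.$$
Together with \eqref{mass} and \eqref{neck}, this gives $\lambda\theta\eps\leq C\eps^{10/9}|\log\eps|$, which is impossible as $\eps\to0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{BN})]
Solutions satisfy $J=K/4$, so compactness is the case $\tau_i=0$ of Proposition \ref{compact}.

Fix a large $\Lambda$ and $\tau\in(0,1]$. Let $\psi_m\in E_{m,m}$ be given by Lemma \ref{morse}, with $\omega=\min G_1$. Since $G_\tau$ is bounded, $W=b+3u_m$ is bounded in $L^\infty$ uniformly in $m$. For large $m$, \eqref{hess} and Lemmas \ref{BS}, \ref{cwikel} and \ref{wolff} give
$$k(\Lambda)\leq N(\tfrac12,T_W)\leq C\int W^n\leq C\big(1+K_\tau(\psi_m)\big)^{\frac n2},$$
with $C$ independent of $\tau$. Hence $C^{-1}\Lambda^2\leq K_\tau(\psi_m)\leq C\Lambda^2$. The functional $K_\tau$ is continuous on $L^2$, so a weak limit of $\psi_m$ is a critical point of $J_\tau$ with the same bounds. Letting $\tau\to0$ and using Proposition \ref{compact}, we obtain a solution of \eqref{eq} with energy comparable to $\Lambda^2$.

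By compactness, a least energy solution exists once we know that $0$ is an isolated solution. Suppose that non-trivial solutions $\psi_i$ tend to $0$ in $H^{1/2}$. Then $(D-\lambda)\psi_i/\|\psi_i\|\to0$ in $H^{-1/2}$, so a subsequence of $\psi_i/\|\psi_i\|$ converges strongly to some $\varphi\neq0$ in $\ker(D-\lambda)$. Testing the equation with $\varphi$ and dividing by $\|\psi_i\|^3$ gives $K(\varphi)=0$ in the limit, a contradiction.
\end{proof}

\end{document}
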